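\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Hermitian rank distance codes: a short proof]{A short proof of the bound for\\ Hermitian rank distance codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider codes of $n\times n$ Hermitian matrices over $\F_{q^2}$ with minimum rank distance at least $d$. Schmidt proved that such a code has at most $q^{n(n-d+1)}$ elements if it is additive or if $d$ is odd, and that, for odd $d$, equality holds exactly when the code is an $(n-d+1)$-design. We give a short self-contained proof that needs no association schemes, no $q$-binomial identities, and no enumeration of matrices by rank. It uses one Gauss sum and one mean value, which is found by interpolating in the order $n$ of the matrices. The same method gives Schmidt's bound for even $d$ and the equations that determine the inner distribution.
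\end{abstract}

\maketitle

\section{Introduction}

A nonempty set of matrices over a finite field is a \emph{$d$-code} if any two of its members differ by a matrix of rank at least $d$. It is \emph{additive} if it is a group under addition. Upper bounds on the size of $d$-codes are known for unrestricted~\cite{Del1978}, alternating~\cite{DelGoe1975}, and symmetric matrices~\cite{Sch2015}. They were obtained with Delsarte's theory of association schemes~\cite{Del1973}.

This note concerns the space $X=X(n,q)$ of $n\times n$ Hermitian matrices over $\F_{q^2}$. Schmidt~\cite[Theorem~1]{Sch2018} showed that a $d$-code $Y$ in $X$ satisfies
\begin{equation}
\abs{Y}\le q^{n(n-d+1)}   \label{eqn:bound}
\end{equation}
whenever $Y$ is additive or $d$ is odd, and he characterised equality for odd $d$. By his constructions and those of Santonastaso and Zhou~\cite{SanZho2026}, additive codes attain~\eqref{eqn:bound} for all $n$ and $d$.

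The proof in~\cite{Sch2018} starts by computing all eigenvalues of the association scheme on $X$. This takes a recurrence, the known number of Hermitian matrices of each rank, and the $q$-analogues of the binomial theorem and of Pascal's rule. The eigenvalues are then transformed by $q$-binomial inversion. The later treatments that we know of, on MacWilliams identities~\cite{Fri2023} and on the optimum of the linear program~\cite{SchWei2025}, also depend on these eigenvalues.

We prove the full theorem without any of these steps. Put $\theta(B)=(-q)^{n-\rank B}$. A Gauss sum shows that a polynomial in $\theta$ of degree less than $d$ involves only characters indexed by matrices of rank less than $d$ (Lemma~\ref{lem:gauss}). The theorem then depends on a single number, the mean value of one such polynomial. As $n$ varies, this mean value is itself a polynomial in $(-q)^{-n}$ of degree less than $d$. It can therefore be read off from the orders $n<d$, where at most one matrix contributes (Lemma~\ref{lem:mean}). The two lemmas and the proof of Theorem~\ref{thm:bound} make up the whole argument.

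The theorems below are Schmidt's, and only the route to them is claimed as new. Our identity~\eqref{eqn:key} is equivalent to the one that he derives from the eigenvalues, and the closing appeals to positivity and divisibility follow his proof. The use of a nonnegative test function goes back to Delsarte~\cite{Del1973}. The Gauss sum is classical. Gow, Lavrauw, Sheekey, and Vanhove~\cite{GowLavSheVan2014} used it as a character of $X$, together with a divisibility argument, to bound additive codes of constant rank; see also~\cite{DumGowShe2011}. For odd $d=n$, the bound~\eqref{eqn:bound} amounts to Vanhove's bound for partial spreads~\cite{Van2009}.

\section{Character sums over Hermitian matrices}

Throughout, $q$ is a prime power and $b=-q$. We write $V^*$ for the conjugate transpose of a matrix $V$ over $\F_{q^2}$, conjugation being $x\mapsto x^q$. Thus $X=X(n,q)$ consists of the $q^{n^2}$ matrices $B$ of order $n$ with $B^*=B$. For $n=0$ it consists of the empty matrix, which has rank $0$. Fix a nontrivial additive character $\chi$ of $\F_q$. For $B,C\in X$, the trace of $CB$ lies in $\F_q$, and we put
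\[
\langle C,B\rangle=\chi(\tr(CB))\qquad\text{and}\qquad \theta(B)=b^{\,n-\rank B}.
\]
The pairing is symmetric and is a character of $(X,+)$ in each argument.

\begin{lemma}
\label{lem:gauss}
For each $B\in X$ and each integer $k\ge 0$, we have
\[
\theta(B)^k=b^{-nk}\sum_V\langle VV^*,B\rangle,
\]
where $V$ runs through all $n\times k$ matrices over $\F_{q^2}$.
\end{lemma}
\begin{proof}
For $k=1$ the sum is $\sum_v\chi(v^*Bv)$. Every Hermitian form has an orthogonal basis, so we may take $B$ to be diagonal. The sum then splits into factors $\sum_{x\in\F_{q^2}}\chi(ax^{q+1})$, one for each diagonal entry $a\in\F_q$. Such a factor equals $q^2=b^2$ if $a=0$. Otherwise it equals $1-(q+1)=b$, because $x^{q+1}$ takes each nonzero value in $\F_q$ exactly $q+1$ times. The product is $b^{2n-\rank B}=b^n\theta(B)$. For general $k$, take the $k$-th power and use $VV^*=v_1v_1^*+\dots+v_kv_k^*$, where $v_1,\dots,v_k$ are the columns of $V$.
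\end{proof}

If $C\ne 0$, then $\theta(C)\ne\theta(0)$, and so the case $k=1$ shows that the character $\langle C,\cdot\,\rangle$ is nontrivial. Hence
\begin{equation}
\sum_{B\in X}\langle C,B\rangle=0\quad\text{for $C\ne 0$}.   \label{eqn:orth}
\end{equation}
Since $VV^*$ has rank at most $k$, Lemma~\ref{lem:gauss} and~\eqref{eqn:orth} give, for every polynomial $F$,
\begin{equation}
\sum_{B\in X}F(\theta(B))\langle C,B\rangle=0\quad\text{if $\rank C>\deg F$}.   \label{eqn:vanish}
\end{equation}

We shall apply this to the polynomials
\[
P_m(x)=\prod_{i=0}^{m-1}\frac{x-b^i}{q^i}\qquad(m\ge 0).
\]
Their values at the powers of $b$ have the following properties.
\begin{enumerate}
\item[(P1)] If $0\le c<m$, then $P_m(b^c)=0$.
\item[(P2)] If $c\ge m$, then $P_m(b^c)$ is an integer coprime to $q$, and it is positive when $m$ is even.
\end{enumerate}
Indeed, for $c\ge m$ the factor with index $i$ equals $\pm(b^{c-i}-1)$ and has the same sign as $b^c$.

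\begin{lemma}
\label{lem:mean}
For all integers $m,n\ge 0$, we have
\begin{equation}
\frac{1}{q^{n^2}}\sum_{B\in X(n,q)}P_m(\theta(B))=(-b^{-n})^m\,P_m(b^n).   \label{eqn:mean}
\end{equation}
\end{lemma}
\begin{proof}
Fix $m$ and let $n$ vary. We claim that each side of~\eqref{eqn:mean} is a polynomial in $b^{-n}$ of degree at most $m$, with coefficients independent of $n$. For the right-hand side this is clear.

By Lemma~\ref{lem:gauss} and~\eqref{eqn:orth}, the mean value of $\theta^k$ on $X(n,q)$ is $b^{-nk}$ times the number of $n\times k$ matrices $V$ with $VV^*=0$. This equation says that all $n$ rows of $V$ lie in some subspace $U$ of $(\F_{q^2})^k$ that is totally isotropic for the standard Hermitian form, that is, $U\subseteq U^\perp$. So we are counting the union of the Cartesian powers $U^n$. Totally isotropic subspaces are closed under intersection, so by inclusion--exclusion the union has size $\sum_U\mu_U\abs{U}^n$ for some integers $\mu_U$ independent of $n$. As $\abs{U}=b^{2\dim U}$, the mean value of $\theta^k$ is
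\[
\sum_U\mu_U\,(b^{-n})^{k-2\dim U}.
\]
The exponents lie between $0$ and $k$ because $\dim U\le\dim U^\perp=k-\dim U$. The claim follows by linearity.

It now suffices to check~\eqref{eqn:mean} for the $m+1$ values $n=0,1,\dots,m$. For $n<m$, both sides vanish by (P1). For $n=m$, only $B=0$ contributes, and both sides equal $q^{-m^2}P_m(b^m)$.
\end{proof}

Formula~\eqref{eqn:mean} is a special case of the eigenvalue identities in~\cite[Section~2]{Sch2018}, and moments of random matrices are often expressed through isotropic subspaces (see~\cite{JunLeeYu2026}, for example). What shortens the proof is that the numbers $\mu_U$ never have to be computed.

\section{Bounds for codes in $X(n,q)$}

Let $1\le d\le n$. For a nonempty subset $Y$ of $X$ and for $B\in X$, write
\[
S(B)=\sum_{C\in Y}\langle C,B\rangle,\quad\text{so that}\quad \abs{S(B)}^2=\sum_{C,D\in Y}\langle C-D,B\rangle.
\]
The set $Y$ is a \emph{$t$-design} if $S(B)=0$ whenever $1\le\rank B\le t$. This agrees with~\cite{Sch2018}, where a $t$-design is defined by $A'_1=\dots=A'_t=0$ for the numbers
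\[
A'_k=\frac{1}{\abs{Y}}\sum_{C,D\in Y}\;\sum_{\rank B=k}\langle C-D,B\rangle=\frac{1}{\abs{Y}}\sum_{\rank B=k}\abs{S(B)}^2.
\]

If $Y$ is a $d$-code and $F$ is a polynomial of degree less than $d$, then
\begin{equation}
\sum_{B\in X}F(\theta(B))\,\abs{S(B)}^2=\abs{Y}\sum_{B\in X}F(\theta(B)).   \label{eqn:code}
\end{equation}
To see this, expand $\abs{S(B)}^2$ and note that the terms with $C\ne D$ sum to zero by~\eqref{eqn:vanish}.

\begin{theorem}[{\cite[Theorem~1]{Sch2018}}]
\label{thm:bound}
Let $Y$ be a $d$-code in $X(n,q)$. If $Y$ is additive or $d$ is odd, then
\[
\abs{Y}\le q^{n(n-d+1)}.
\]
For odd $d$, the bound is attained precisely when $Y$ is an $(n-d+1)$-design.
\end{theorem}
\begin{proof}
Put $f(B)=P_{d-1}(\theta(B))$. From~\eqref{eqn:code} and Lemma~\ref{lem:mean} we obtain
\begin{equation}
\sum_{B\in X}f(B)\,\abs{S(B)}^2=(-1)^{(n+1)(d-1)}\,q^{n(n-d+1)}\,f(0)\,\abs{Y}.   \label{eqn:key}
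\end{equation}

Suppose that $Y$ is additive. Then each $S(B)$ is $0$ or $\abs{Y}$, and each $f(B)$ is an integer by (P1) and (P2). Hence $\abs{Y}^2$ divides the left-hand side of~\eqref{eqn:key}, and so $\abs{Y}$ divides $q^{n(n-d+1)}f(0)$. But $\abs{Y}$ divides $\abs{X}=q^{n^2}$, while $f(0)=P_{d-1}(b^n)$ is coprime to $q$. Therefore $\abs{Y}$ divides $q^{n(n-d+1)}$.

Suppose that $d$ is odd. By (P1) and (P2), $f(B)$ is positive if $\rank B\le n-d+1$ and is zero otherwise. Since $S(0)=\abs{Y}$, we can rewrite~\eqref{eqn:key} as
\[
f(0)\,\abs{Y}\,\big(q^{n(n-d+1)}-\abs{Y}\big)=\sum_{1\le\rank B\le n-d+1}f(B)\,\abs{S(B)}^2.
\]
The right-hand side is nonnegative, and it vanishes exactly when $Y$ is an $(n-d+1)$-design.
\end{proof}

This completes the proof of the main theorem. The other two general results of~\cite{Sch2018} on $d$-codes follow from the same lemmas. The first is a bound for even $d$ that does not assume additivity.

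\begin{theorem}[{\cite[Theorem~2]{Sch2018}}]
\label{thm:even}
If $d$ is even and $Y$ is a $d$-code in $X(n,q)$, then
\[
\abs{Y}\le(-1)^{n+1}q^{n(n-d+1)}\,\frac{(b^{n-d+2}-1)+b^n(b^{n-d+1}-1)}{b^{n-d+2}-b^{n-d+1}}.
\]
\end{theorem}
\begin{proof}
Put $m=d-2$ and $F(x)=(-1)^n(x-b^{n-1})P_m(x)$. The factor $(-1)^n(x-b^{n-1})=(-1)^nx+q^{n-1}$ is nonnegative at $x=b^0,\dots,b^{n-1}$ and positive at $x=b^n$. Since $m$ is even, the same holds for $F$. Keeping only the term $B=0$ on the left of~\eqref{eqn:code} gives
\[
\abs{Y}\le \frac{1}{F(b^n)}\sum_{B\in X}F(\theta(B)).
\]
We have $(-1)^nF=q^mP_{m+1}+(b^m-b^{n-1})P_m$, and so Lemma~\ref{lem:mean} evaluates the right-hand side as
\[
q^{n(n-m)}\,\frac{b^{m-n}-1+b^m-b^{n-1}}{b^n-b^{n-1}}.
\]
Multiply the numerator and the denominator by $b^{-m}$ and use $q^n=(-1)^nb^n$ to reach the stated form.
\end{proof}

The second result concerns the \emph{inner distribution} $(A_0,\dots,A_n)$ of $Y$, where $\abs{Y}A_i$ is the number of pairs $(C,D)\in Y\times Y$ with $\rank(C-D)=i$.

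\begin{theorem}[{see~\cite[Theorem~3]{Sch2018}}]
\label{thm:inner}
Let $Y$ be a $d$-code in $X(n,q)$ that is also an $(n-d)$-design. Then
\[
\sum_{c=j}^{n-d}A_{n-c}\,P_j(b^c)=\big((-b^{-n})^j\abs{Y}-1\big)P_j(b^n)\quad\text{for $0\le j\le n-d$}.
\]
In particular, $n$, $d$, $q$, and $\abs{Y}$ determine the inner distribution of $Y$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:gauss}, there are numbers $\lambda_B$ such that
\[
P_j(\theta(C))=\sum_{\rank B\le j}\lambda_B\langle C,B\rangle\quad\text{for all $C\in X$}.
\]
Averaging over $X$ shows that $\lambda_0=(-b^{-n})^jP_j(b^n)$, by~\eqref{eqn:orth} and Lemma~\ref{lem:mean}. Summing instead over the $\abs{Y}^2$ differences of elements of $Y$, and using the design property, gives
\[
\abs{Y}\sum_{i=0}^nA_i\,P_j(b^{n-i})=\sum_{\rank B\le j}\lambda_B\abs{S(B)}^2=\lambda_0\abs{Y}^2.
\]
The stated equations follow from $A_0=1$, $A_1=\dots=A_{d-1}=0$, and (P1). They form a triangular system whose diagonal entries $P_j(b^j)$ are nonzero.
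\end{proof}

The solution of this system is written out in~\cite[Theorem~3]{Sch2018}.

\end{document}
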